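\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Filling Every Seat:\\ Combining Upper and Lower Quota in Multi-Winner Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baychkov, Lackner, Maly, Nardi, and Peters showed that every approval election has a committee of size exactly $k$ satisfying \emph{justified upper quota} (JUQ), an axiom against overrepresentation. They asked whether such a committee can also satisfy EJR+, an axiom against underrepresentation.

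We answer this question positively up to ties. We compute, in polynomial time, a committee of size $k$ that satisfies JUQ and meets every requirement of EJR+, with one possible exception: a group that is the \emph{entire} support of a candidate, and whose quota is \emph{exactly} an integer between $2$ and $k-1$, may be one seat short. Thus JUQ and EJR+ hold together whenever no candidate has such a quota, for instance whenever $k$ and the number of voters are coprime. If both axioms are stated with the Droop quota, they are compatible in every election. Our main tool is a discrete intermediate value theorem for elimination procedures.

We also settle three other questions from the same paper. There is an election in which no Thiele rule selects a committee satisfying JUQ and EJR+. Every sequence of JUQ swaps has polynomial length. Finally, a committee of size $k$ satisfying justified near quota can be found in polynomial time.
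\end{abstract}

\section{Introduction}

Suppose that an association has to fill the $k$ seats of its board, and that each member names the candidates she approves. A faction may object to the result because it received too few seats for its size, or because a rival faction received too many. If the factions are disjoint parties, both objections are easy to avoid: Hamilton's method gives every party its exact share of the seats, its \emph{quota}, rounded up or down \citep{BY01}. In \emph{approval-based multi-winner voting} \citep{LS23}, groups overlap arbitrarily, and a seat given to one group also counts for many others.

Each objection can be dealt with on its own. Underrepresentation is ruled out by the axioms of the justified representation (JR) family \citep{ABC17}, among which EJR+ \citep{BP23} is both demanding and efficiently satisfiable. For overrepresentation, \citet{BLMNP26} introduced \emph{upper quota} (UQ) and its relaxation \emph{justified upper quota} (JUQ). Their central result is that JUQ can always be satisfied by an \emph{exhaustive} committee, meaning one with exactly $k$ members. They give two rules that achieve this: Adams-AV, which also satisfies JR but is NP-hard to compute, and the polynomial-time Upper Quota Elimination Rule (UQER).

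Dealing with both objections at once has so far required leaving seats empty. The Proportional Elimination Rule of \citet{BLMNP26} satisfies EJR+, UQ, and a third axiom, \emph{justified near quota} (JNQ), but it may elect fewer than $k$ candidates. The same is true of the penalized PAV rules recently studied by \citet{B26}. \citet{BLMNP26} ask whether JUQ and EJR+ are compatible for exhaustive committees, and they show that three natural approaches fail: completing the outcome of the Proportional Elimination Rule, trimming the partial outcome of UQER, and repairing an EJR+ committee by swaps. Recent rules with other strong guarantees against underrepresentation, such as full justified representation \citep{FP26} or core stability \citep{BGP26}, do not answer the question either, since full justified representation is incompatible with JUQ \citep{BLMNP26}.

Our contributions are as follows.
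\begin{itemize}
\item We give a polynomial-time rule that is exhaustive and satisfies JUQ, JR, and EJR+ up to ties (Theorem~\ref{thm:main}). A tie requires a candidate whose quota is exactly an integer in $\{2,\dots,k-1\}$. In all other elections the rule satisfies EJR+ in full. In particular, the open question has a positive answer whenever the number of voters and $k$ are coprime.

\item We prove a version of this result for arbitrary upper bounds in place of upper quotas (Theorem~\ref{thm:caps}). It shows that ties can instead be resolved in favor of EJR+, and that the Droop versions of the two axioms are compatible with no exception.

\item Every apportionment instance has a divisor method that respects both quotas on that instance \citep{CCSTV25}. \citet{BLMNP26} ask whether the analogous statement holds for Thiele rules, JUQ, and EJR+. We show that it does not (Theorem~\ref{thm:thiele}).

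\item \citet{BLMNP26} bound the length of sequences of JUQ swaps by the number of committees and leave open whether a polynomial bound holds. They also leave open whether exhaustive JNQ committees can be computed efficiently. We answer both questions positively (Theorem~\ref{thm:swaps}).
\end{itemize}
We do not determine whether JUQ and EJR+ can always be satisfied exactly in elections with ties.

Our rule uses two known components: the Greedy Justified Candidate Rule (GJCR) of \citet{BP23}, in the Droop form analyzed by \citet{CE25}, and the elimination of overrepresented candidates from small to large, due to \citet{BLMNP26}. What is new is a way to control the number of candidates that survive the elimination. We allow the procedure a free choice in borderline cases, and show that the sizes of its possible outcomes then have no gaps. The argument has the flavor of reconfiguration, which \citet{DFPS25} studied for proportional committees of a fixed size, but it does not use their results.

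\section{Model and Axioms}\label{sec:model}

This section fixes notation and recalls the axioms, following \citet{BLMNP26}.

\subsection{Approval-Based Multi-Winner Voting}

An \emph{instance} consists of voters $N=\{1,\dots,n\}$, a set $C$ of $m$ candidates, a ballot $A_i\subseteq C$ for each voter $i$, and a target size $k\in\{1,\dots,m\}$. The \emph{supporters} of a candidate $c$ are $N(c)=\{i\in N: c\in A_i\}$, and we assume that $n_c=|N(c)|$ is positive. A \emph{committee} is a set of at most $k$ candidates; it is \emph{exhaustive} if it has exactly $k$. The \emph{quota} of a group $S\subseteq N$ is $q(S)=k|S|/n$, and we write $q_c=q(N(c))$. For $X\subseteq C$ let
\[
u_i(X)=|A_i\cap X| \qquad\text{and}\qquad \mu_c(X)=\min_{i\in N(c)}u_i(X).
\]
So $\mu_c(X)$ is the satisfaction of the worst-off supporter of $c$. Adding one candidate to $X$ raises it by $0$ or $1$.

\subsection{Quota Axioms}

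\begin{definition}
Let $W\subseteq C$.
\begin{itemize}
\item An \emph{EJR+ violation} is a pair $(d,S)$ with $d\in C\setminus W$ and $\emptyset\ne S\subseteq N(d)$ such that $u_i(W)<\floor{q(S)}$ for all $i\in S$. It is a \emph{JR violation} if moreover $u_i(W)=0$ for all $i\in S$.
\item A \emph{UQ violation} is a candidate $c\in W$ with $\mu_c(W)>\ceil{q_c}$.
\item A \emph{JUQ violation} is a triple $(c,d,S)$ with $c\in W$, $d\in C\setminus W$, and $\emptyset\neq S\subseteq N(d)$ such that
\[
\mu_c(W)>\ceil{q_c}\qquad\text{and}\qquad u_i\big((W\setminus\{c\})\cup\{d\}\big)\le\ceil{q(S)}\ \text{ for all }i\in S.
\]
\item A \emph{JNQ violation} is a triple $(c,d,S)$ with $c\in W$, $d\in C\setminus W$, and $\emptyset\neq S\subseteq N(d)$ such that
\begin{align*}
u_i(W)-q_c&>\tfrac12\cdot\mathbf 1[d\notin A_i]&&\text{for all }i\in N(c),\\
q(S)-u_i(W)&>\tfrac12\cdot\mathbf 1[c\notin A_i]&&\text{for all }i\in S.
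\end{align*}
\end{itemize}
The set $W$ \emph{satisfies} one of these axioms if it has no violation of that axiom.
\end{definition}

UQ implies JUQ. A second sufficient condition for JUQ is that no unelected candidate has a supporter below its upper quota. Call $W$ \emph{saturated} if $\mu_d(W)\ge\ceil{q_d}$ for all $d\in C\setminus W$. Supersets of saturated sets are saturated.

\begin{observation}\label{obs:saturated}
A saturated set satisfies EJR+ and JUQ.
\end{observation}
\begin{proof}
EJR+ is immediate. Suppose that $(c,d,S)$ is a JUQ violation, and let $W'=(W\setminus\{c\})\cup\{d\}$. A voter $i\in S\setminus N(c)$ would have $u_i(W')=u_i(W)+1>\ceil{q_d}\ge\ceil{q(S)}$, so $S\subseteq N(c)$. But then every $i\in S$ has $u_i(W')=u_i(W)>\ceil{q_c}\ge\ceil{q(S)}$, a contradiction.
\end{proof}

\subsection{Thiele Rules}

Given weights $1=w(1)\ge w(2)\ge\dots\ge0$, the \emph{$w$-score} of $W$ is $\sum_{i\in N}\sum_{s=1}^{u_i(W)}w(s)$. The corresponding \emph{Thiele rule} selects the exhaustive committees of maximum $w$-score. A \emph{composite} Thiele rule, such as Adams-AV, applies one Thiele rule and then breaks its ties by further scores of this form. We only need that its winners maximize the first score.

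\section{Combining Upper and Lower Quota}\label{sec:main}

The goal of this section is the following result.

\begin{theorem}\label{thm:main}
For every instance, one can compute in time $O(nm^2)$ an exhaustive committee $W$ that satisfies JUQ and such that every EJR+ violation $(d,S)$ of $W$ has
\[
S=N(d),\qquad q_d\in\{2,3,\dots,k-1\},\qquad\text{and}\qquad \max_{i\in S}u_i(W)=q_d-1 .
\]
In particular, $W$ satisfies JR.
\end{theorem}

If $n$ and $k$ are coprime, then $q_c=kn_c/n$ is an integer only when $n_c=n$, in which case $q_c=k$. Hence we obtain the following.

\begin{corollary}\label{cor:generic}
If no candidate has a quota in $\{2,\dots,k-1\}$, and in particular if $\gcd(n,k)=1$, then an exhaustive committee satisfying both JUQ and EJR+ exists and can be computed in polynomial time.
\end{corollary}

We first define an elimination procedure and prove that its outcome sizes have no gaps. We then construct a small set of candidates whose presence at the start protects lower quotas, whatever choices the procedure makes. Finally, we let the starting set grow until the outcome has $k$ members.

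\subsection{Elimination Runs}

A \emph{cap function} is a map $h\colon C\to\{1,2,\dots\}$. The reader may think of $h(c)=\ceil{q_c}$. Fix such a function, together with an enumeration $c_1,\dots,c_m$ of $C$ in which $h(c_1)\le\dots\le h(c_m)$.

\begin{definition}\label{def:run}
An \emph{$h$-run} (or \emph{run}) from $V\subseteq C$ is a sequence $X=(X_0,\dots,X_m)$ with $X_0=V$ that obeys the following rule for $j=1,\dots,m$. If $c_j\notin X_{j-1}$, then $X_j=X_{j-1}$. Otherwise the run takes one of two decisions:
\begin{itemize}
\item it \emph{keeps} $c_j$, so that $X_j=X_{j-1}$; this is permitted if $\mu_{c_j}(X_{j-1})\le h(c_j)$;
\item it \emph{deletes} $c_j$, so that $X_j=X_{j-1}\setminus\{c_j\}$; this is permitted if $\mu_{c_j}(X_{j-1})\ge h(c_j)$.
\end{itemize}
The \emph{outcome} of the run is $X_m$, and its \emph{size} is $|X_m|$. The \emph{lazy} run keeps a candidate whenever this is permitted.
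\end{definition}

At least one decision is always permitted, and both are permitted when $\mu_{c_j}(X_{j-1})=h(c_j)$. A lazy run can be computed in time $O(nm)$. For $h(c)=\ceil{q_c}$, the lazy run from $C$ is essentially UQER without its stopping condition at $k$ candidates, and the next lemma follows the analysis of that rule by \citet{BLMNP26}.

\begin{lemma}\label{lem:run}
Let $Y$ be the outcome of a run from $V$.
\begin{enumerate}
\item[(a)] Every $c\in Y$ has $\mu_c(Y)\le h(c)$.
\item[(b)] Every $d\in V\setminus Y$ has $\mu_d(Y)\ge h(d)-1$.
\item[(c)] If the run is lazy, then every $d\in V\setminus Y$ has $\mu_d(Y)\ge h(d)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality in (a) held when $c$ was kept, and satisfactions never rise during a run. For (b), fix $i\in N(d)$ and let $e$ be the last candidate of $A_i$ that is deleted. It is not processed before $d$, so $h(e)\ge h(d)$. Just before $e$ is deleted, voter $i$ has satisfaction at least $h(e)$, and from then on she loses only $e$. Thus $u_i(Y)\ge h(e)-1\ge h(d)-1$. In a lazy run her satisfaction just before the deletion is at least $h(e)+1$, which gives (c).
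\end{proof}

Adding a single candidate to the starting set can change the size of the lazy run by more than one.

\begin{example}
Take four voters with ballots $\{d\}$, $\{d,e\}$, $\{e,b_1\}$, $\{e,b_2\}$. Let all caps be $1$, and use the order $e,d,b_1,b_2$. The lazy run from $\{e,b_1,b_2\}$ keeps $e$ and must then delete $b_1$ and $b_2$, so it has size $1$. The lazy run from $\{e,d,b_1,b_2\}$ must delete $e$ and keeps the rest, so it has size $3$. However, the second run is also permitted to delete $b_1$, which gives the missing size $2$.
\end{example}

Our key lemma says that the free choices always suffice to fill such a gap.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $V,V'\subseteq C$ satisfy $|V\triangle V'|\le1$. Given a run from $V$ of size at most $t$ and a run from $V'$ of size at least $t$, where $t$ is an integer, one can compute in time $O(nm^2)$ a run from $V$ or from $V'$ of size exactly $t$.
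\end{lemma}
\begin{proof}
Call an ordered pair of runs $(X,X')$ \emph{$j$-close} if each of them starts from $V$ or from $V'$, and
\[
|X_m|\le t\le|X'_m|\qquad\text{and}\qquad|X_j\triangle X'_j|\le1 .
\]
The given pair is $0$-close. The sizes of an $m$-close pair differ by at most one, so one of them equals $t$. It therefore suffices to turn a $(j-1)$-close pair $(X,X')$ into a $j$-close pair.

Suppose that $(X,X')$ is not already $j$-close, and let $c=c_j$. Step $j$ affects no candidate other than $c$. Hence $X_{j-1}$ and $X'_{j-1}$ are, in some order, sets $B$ and $B\cup\{e\}$ with $c\in B$ and $e\notin B$, and exactly one of the two runs deletes $c$.

Some decision about $c$ is permitted at both of these sets. Indeed, if $\mu_c(B)\ge h(c)$, then $\mu_c(B\cup\{e\})\ge h(c)$, and deleting is permitted at both. Otherwise $\mu_c(B)\le h(c)-1$, so $\mu_c(B\cup\{e\})\le h(c)$, and keeping is permitted at both.

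Exactly one of the two runs does not take this common decision. Let $X''$ be the run that copies it up to step $j-1$, takes the common decision in step $j$, and continues lazily. Then $X''_j$ differs from the $j$-th set of the copied run only in $c$, and from the $j$-th set of the other run only in $e$. If $|X''_m|\le t$, then $(X'',X')$ is $j$-close. Otherwise $(X,X'')$ is $j$-close.

Each of the $m$ steps computes at most one new run, which gives the time bound.
\end{proof}

\subsection{A Greedy Base}

We now turn to lower quotas. The following definition describes the demands that all runs will respect.

\begin{definition}
A \emph{claim} is a triple $(d,S,\ell)$ with $d\in C$, $S\subseteq N(d)$, and an integer $\ell$ such that
\[
1\le\ell<h(d)\qquad\text{and}\qquad|S|>\frac{\ell n}{k+1}.
\]
We call $\ell$ its \emph{level}; note that $\ell\le k$. A set $X\subseteq C$ \emph{meets} the claim if $d\in X$ or if $u_i(X)\ge\ell$ for some $i\in S$.
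\end{definition}

A claim met by $X$ is met by all supersets of $X$. We construct the \emph{base} $G$ by restricting the Droop version of GJCR \citep{BP23,CE25} to claims. Start with the empty set and go through rounds $\ell=k,k-1,\dots,1$. In round $\ell$, as long as the current set fails to meet some claim $(d,S,\ell)$ of level $\ell$, add $d$. Let $G_\ell$ be the set at the end of round $\ell$, and let $G=G_1$. By construction,
\begin{equation}\label{eq:base}
G_\ell\text{ meets all claims of level }\ell,\quad\text{and}\quad h(c)\ge\ell+1\text{ for all }c\in G_\ell .
\end{equation}

The size of $G$ is bounded by the usual payment argument for GJCR. We need a slightly more general statement. A \emph{packing} in a set $U$ of voters is a set of candidates, each of quota exactly $1$, whose supporter sets are pairwise disjoint subsets of $U$.

\begin{lemma}\label{lem:budget}
If $P$ is a packing in $\{i\in N:u_i(G)=0\}$, then $|G|+|P|\le k$. In particular, $|G|\le k$.
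\end{lemma}
\begin{proof}
Whenever a candidate is added to $G$ because of a claim $(d,S,\ell)$, charge $1/|S|$ to each voter in $S$. Consider a voter who is charged for the last time in round $\ell$. Just before that charge she approves at most $\ell-1$ selected candidates, so she is charged at most $\ell$ times in total. All of these charges occur in rounds $\ell'\ge\ell$, so each is less than $(k+1)/(\ell n)$. Her total is thus less than $(k+1)/n$.

Next, charge $k/n$ to each of the $n/k$ supporters of each candidate in $P$. These voters have not been charged before, and each is charged once. Every voter now has a total below $(k+1)/n$, and the totals sum to $|G|+|P|$. Hence $|G|+|P|<k+1$.
\end{proof}

To find an unmet claim of level $\ell$, it suffices to count, for each unselected $d$ with $h(d)>\ell$, its supporters with satisfaction below $\ell$. There are $k$ rounds and at most $k$ additions, so $G$ is computed in time $O(nmk)$.

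The next lemma extends the argument that \citet{BLMNP26} give for the Proportional Elimination Rule to arbitrary runs from arbitrary supersets of the base.

\begin{lemma}\label{lem:claims}
If $G\subseteq V\subseteq C$, then the outcome $Y$ of every run from $V$ meets all claims.
\end{lemma}
\begin{proof}
Let $(d,S,\ell)$ be a claim with $d\notin Y$. If $d\in V$, then Lemma~\ref{lem:run}(b) gives $u_i(Y)\ge h(d)-1\ge\ell$ for every voter $i$ of the nonempty set $S$.

Otherwise $d\notin G_\ell$, so by \eqref{eq:base} some $i\in S$ has $u_i(G_\ell)\ge\ell$. If $A_i\cap G_\ell\subseteq Y$, then $u_i(Y)\ge\ell$. If instead some $c\in A_i\cap G_\ell$ is deleted, then Lemma~\ref{lem:run}(b) and \eqref{eq:base} give $u_i(Y)\ge h(c)-1\ge\ell$.
\end{proof}

\subsection{Filling Exactly $k$ Seats}

Combining the lemmas gives a result for arbitrary caps.

\begin{theorem}\label{thm:caps}
For every instance and every cap function $h$, one can compute in time $O(nm^2)$ an exhaustive committee $W$ that meets all claims and has at least one of the following properties:
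\begin{enumerate}
\item[(U)] $\mu_c(W)\le h(c)$ for all $c\in W$;
\item[(S)] $\mu_d(W)\ge h(d)$ for all $d\in C\setminus W$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Y^*$ be the outcome of the lazy run from $C$. If $|Y^*|\le k$, let $W$ be any superset of $Y^*$ of size $k$. It has property (S) by Lemma~\ref{lem:run}(c), and it meets all claims by Lemma~\ref{lem:claims}.

Otherwise, choose a chain $G=V_0\subset V_1\subset\dots\subset V_r=C$ that adds one candidate at a time, and let $s_j$ be the size of the lazy run from $V_j$. By Lemma~\ref{lem:budget} we have $s_0\le|G|\le k<s_r$, so there is an index $j$ with $s_j\le k<s_{j+1}$. Lemma~\ref{lem:interpolation} yields a run from $V_j$ or $V_{j+1}$ of size exactly $k$. Its outcome has property (U) by Lemma~\ref{lem:run}(a), and it meets all claims by Lemma~\ref{lem:claims}. We computed the base, at most $m+1$ lazy runs, and one interpolation.
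\end{proof}

With $h(c)=\ceil{q_c}$, this already proves Theorem~\ref{thm:main} apart from the quotas $q_d=1$ and $q_d=k$. The latter is handled by adjusting the caps. For the former, we complete each outcome by a packing, and choose the packings so that they can only shrink along the chain.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h(c)=\ceil{q_c}$ if $n_c<n$, and $h(c)=k+1$ if $n_c=n$. Claims and the base $G$ refer to this $h$ throughout. Let $Y^*$ be the outcome of the lazy $h$-run from $C$. It is saturated by Lemma~\ref{lem:run}(c). If $|Y^*|\le k$, then any superset of size $k$ satisfies JUQ and EJR+ by Observation~\ref{obs:saturated}. So assume that $|Y^*|>k$.

\emph{Step 1: fixing the candidates of cap $1$.}
These candidates are processed first. Let $V^*$ be the set held by the lazy run from $C$ once all of them have been processed. By \eqref{eq:base}, no member of $G$ has cap $1$, so $G\subseteq V^*$. If $z\in V^*$ has cap $1$, then $z$ was kept at a superset of $V^*$. Hence $\mu_z(X)=1$ whenever $z\in X\subseteq V^*$.

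Let $h'(c)=\max\{h(c),2\}$, with the same enumeration of $C$. An $h'$-run from a subset of $V^*$ must keep every such $z$ that it contains, and keeping $z$ is also permitted under $h$. On all other candidates of $V^*$ the two cap functions agree. Therefore every $h'$-run from a subset of $V^*$ is also an $h$-run, and the lazy $h'$-run from $V^*$ has outcome $Y^*$.

\emph{Step 2: the packings.}
Choose a chain $G=V_0\subset\dots\subset V_r=V^*$ that adds one candidate at a time, and let $U_j=\{i\in N:u_i(V_j)=0\}$. Then $U_0\supseteq\dots\supseteq U_r$. Let $P_r$ be an inclusion-maximal packing in $U_r$. For $j=r-1,\dots,0$, extend $P_{j+1}$ greedily to an inclusion-maximal packing $P_j$ in $U_j$. Writing $p_j=|P_j|$, we have $p_0\ge\dots\ge p_r$.

\emph{Step 3: reaching size $k$.}
Let $s_j$ be the size of the lazy $h'$-run from $V_j$. Lemma~\ref{lem:budget} gives $s_0+p_0\le k$, while $s_r+p_r\ge|Y^*|>k$. Pick $j$ with $s_j+p_j\le k<s_{j+1}+p_{j+1}$. Then
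\[
s_j\le k-p_j\le k-p_{j+1}<s_{j+1}.
\]
By Lemma~\ref{lem:interpolation}, applied to $h'$, we find an $h'$-run of size $k-p_j$ from $V_j$ or from $V_{j+1}$. If it starts from $V_{j+1}$, we apply the lemma once more, to this run and the lazy $h'$-run from $V_{j+1}$, and obtain an $h'$-run from $V_{j+1}$ of size $k-p_{j+1}$. In both cases we have an index $a$ and an $h'$-run from $V_a$ whose outcome $Y$ has $k-p_a$ members. We return $W=Y\cup P_a$. Each step so far takes time $O(nm^2)$.

\emph{Step 4: size and upper quota.}
The supporters of the members of $Y$ lie outside $U_a$, whereas those of the members of $P_a$ lie inside $U_a$. So $Y$ and $P_a$ are disjoint, and $|W|=k$. For the same reason, every $c\in P_a$ has $\mu_c(W)=1=q_c$, and every $c\in Y$ has $\mu_c(W)=\mu_c(Y)\le h(c)$ by Lemma~\ref{lem:run}(a). If $n_c<n$, this bound is $\ceil{q_c}$. If $n_c=n$, then $\mu_c(W)\le|W|=q_c$. Thus $W$ satisfies UQ, and hence JUQ.

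\emph{Step 5: lower quota.}
By Lemma~\ref{lem:claims}, $W$ meets all claims. Let $(d,S)$ be an EJR+ violation of $W$, and let $\ell=\floor{q(S)}$. Then $1\le\ell\le k$ and $|S|\ge\ell n/k>\ell n/(k+1)$. As $(d,S,\ell)$ cannot be a claim, we must have $h(d)\le\ell$. This forces $n_d<n$ and
\[
\ell\le q(S)\le q_d\le\ceil{q_d}=h(d)\le\ell .
\]
So $S=N(d)$ and $q_d=\ell\le k-1$.

Suppose that $\ell=1$, so that no supporter of $d$ approves a member of $W$. A voter $i\notin U_a$ approves some $c\in V_a$. Either $c\in Y$, or Lemma~\ref{lem:run}(b) for $h'$ gives $u_i(Y)\ge h'(c)-1\ge1$. In both cases $u_i(W)\ge1$. Consequently $N(d)\subseteq U_a$. Moreover, $N(d)$ is disjoint from the supporter sets of the members of $P_a$. Then $P_a\cup\{d\}$ is a packing in $U_a$, contradicting maximality.

Hence $\ell\ge2$. Now $(d,N(d),\ell-1)$ is a claim, and since $W$ meets it, $\max_{i\in S}u_i(W)=\ell-1$. This value is positive, so $(d,S)$ is not a JR violation.
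\end{proof}

\subsection{Ties and the Droop Quota}

The exception in Theorem~\ref{thm:main} has a simple cause. A run guarantees satisfaction $h(d)-1$ to the supporters of a deleted candidate $d$. For $h(d)=\ceil{q_d}$ this equals $\floor{q_d}$, unless $q_d$ is an integer. By raising the caps of these candidates, we can move the exception to the other axiom.

\begin{corollary}\label{cor:other}
For every instance, one can compute in polynomial time an exhaustive committee $W$ that satisfies EJR+ and such that, in every JUQ violation $(c,d,S)$, the quota $q_c$ is an integer and $\mu_c(W)=q_c+1$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:caps} with $h(c)=\floor{q_c}+1$. An EJR+ violation $(d,S)$ would give the unmet claim $(d,S,\floor{q(S)})$. If (S) holds, then $W$ is saturated and satisfies JUQ. If (U) holds, a JUQ violation requires $\ceil{q_c}<\mu_c(W)\le\floor{q_c}+1$, which gives the stated conditions.
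\end{proof}

The exception disappears under the Droop quota. Let $\hat q(S)=(k+1)|S|/n$. A committee $W$ satisfies \emph{Droop-EJR+} \citep{CE25} if there are no $d\notin W$, integer $\ell\ge1$, and $S\subseteq N(d)$ such that $\hat q(S)>\ell$ and $u_i(W)<\ell$ for all $i\in S$. This strengthens EJR+. We define \emph{Droop-JUQ} by replacing $q$ with $\hat q$ throughout the definition of JUQ. Note that this may raise an upper quota by one.

\begin{corollary}\label{cor:droop}
For every instance, an exhaustive committee satisfying Droop-EJR+ and Droop-JUQ can be computed in polynomial time.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:caps} with $h(c)=\ceil{\hat q(N(c))}$. A violation $(d,S,\ell)$ of Droop-EJR+ has $\ell<\hat q(S)\le h(d)$, so it would be an unmet claim. Property (U) implies Droop-JUQ directly. Property (S) implies it by the proof of Observation~\ref{obs:saturated}, with $\hat q$ in place of $q$.
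\end{proof}

\section{The Limits of Thiele Rules}\label{sec:thiele}

No single composite Thiele rule satisfies both JUQ and EJR+ \citep{BLMNP26}. One might still hope to prove Corollary~\ref{cor:generic} by tuning the weights to the instance, as can be done in apportionment \citep{CCSTV25}. This is impossible, even if every voter approves at most two candidates.

\begin{theorem}\label{thm:thiele}
There is an instance with $\gcd(n,k)=1$ in which every committee selected by any simple or composite Thiele rule violates JUQ or EJR+.
\end{theorem}
\begin{proof}
Let $k=7$ and $n=100$. There are $45$ voters with ballot $\{z\}$, $29$ with ballot $\{f_1,f_2\}$, and $14$ with ballot $\{a_1,a_2\}$. The other $12$ voters form a grid: for each $j\in\{1,2,3,4\}$ there are three voters, with ballots
\[
\{r_j\},\qquad\{r_j,g_1\},\qquad\{r_j,g_2\}.
\]
We call $r_1,\dots,r_4$ the rows and $g_1,g_2$ the columns. Scores depend only on $x=w(2)\in[0,1]$. Suppose that an exhaustive committee $W$ maximizes the $w$-score and satisfies both axioms.

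Since $q_z=3.15$ and $q_{f_1}=q_{f_2}=2.03$, EJR+ forces $z,f_1,f_2\in W$. If $W$ contained neither $a_1$ nor $a_2$, then replacing a row or column by $a_1$ would raise the score by at least $14-4>0$. Suppose that $W$ contains both. Then $\mu_{a_1}(W)=2>\ceil{0.98}$, and some row $r_j$ is unelected. So $a_1$, $r_j$, and the voter with ballot $\{r_j\}$ form a JUQ violation.

Hence $W$ contains exactly one of $a_1,a_2$, and exactly three rows and columns in total. The grid voters contribute $9$ to the score if these are three rows, $8+2x$ if they are two rows and a column, and $9+2x$ if they are one row and both columns. The score of $W$ is therefore at most
\[
45+29(1+x)+14+9+2x=97+31x .
\]
The committee $\{z,f_1,a_1,r_1,r_2,r_3,r_4\}$ has score $100$, so $x\ge3/31$. The committee $\{z,f_1,f_2,a_1,a_2,g_1,g_2\}$ has score $96+43x$, so $x\le1/12$. As $1/12<3/31$, this is a contradiction.
\end{proof}

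In this instance, $\{z,f_1,f_2,a_1,r_1,r_2,r_3\}$ satisfies both UQ and EJR+.

\section{Swap Dynamics of JUQ and JNQ}\label{sec:swaps}

If $(c,d,S)$ is a JUQ violation of a committee $W$, then replacing $c$ by $d$ is called a \emph{JUQ swap}; \emph{JNQ swaps} are defined in the same way. \citet{BLMNP26} show that these swaps improve the objectives of Adams-AV and of Sainte-Lagu\"e-AV, respectively, so that they cannot cycle. Improving a Thiele score does not in itself imply fast convergence \citep{KE24}. However, quotas are multiples of $1/n$, and so every violation holds with a margin. Let $H_k=\sum_{s=1}^k1/s$.

\begin{theorem}\label{thm:swaps}
Starting from any committee, every sequence of JUQ swaps has length at most $2n^2k^2(2n+H_k)$, and every sequence of JNQ swaps has length at most $4n^2k^2H_k$.
\end{theorem}

The proof makes the score comparison of \citet{BLMNP26} quantitative, and then counts improvements as in the analysis of local-search PAV by \citet{AEH18}. For $\delta\in(0,1]$ let
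\[
\Phi_\delta(W)=\sum_{i\in N}\sum_{s=1}^{u_i(W)}\frac1{s-1+\delta}.
\]

\begin{lemma}\label{lem:gain}
Let $c\in W$, $d\notin W$, and $\emptyset\ne S\subseteq N(d)$. Suppose that
\begin{enumerate}
\item[(i)] $u_i(W)-1+\delta\ge q_c$ for all $i\in N(c)\setminus N(d)$;
\item[(ii)] $u_i(W)+\delta\le q(S)-\frac1{2n}$ for all $i\in S\setminus N(c)$;
\item[(iii)] $S\cap N(c)=\emptyset$ or $|S|>n_c$.
\end{enumerate}
Then replacing $c$ by $d$ increases $\Phi_\delta$ by at least $1/(2nk^2)$.
\end{lemma}
\begin{proof}
Let $b=|S\cap N(c)|$. By (iii), we have $|S|-b\ge1$ and $b/|S|\le b/n_c$. Only voters in $N(c)\setminus N(d)$ lose from the swap. There are at most $n_c-b$ of them, and by (i) each loses at most $1/q_c$. By (ii), each of the $|S|-b$ voters in $S\setminus N(c)$ gains
\[
\frac1{u_i(W)+\delta}\ge\frac1{q(S)-\frac1{2n}}\ge\frac1{q(S)}+\frac1{2n\,q(S)^2}\ge\frac1{q(S)}+\frac1{2nk^2}.
\]
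The total change is therefore at least
\[
\frac{|S|-b}{q(S)}-\frac{n_c-b}{q_c}+\frac1{2nk^2}
=\frac nk\left(\frac b{n_c}-\frac b{|S|}\right)+\frac1{2nk^2}\ge\frac1{2nk^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:swaps}]
For a JUQ violation $(c,d,S)$, take $\delta=1/(2n)$. Condition (i) holds because $u_i(W)\ge\ceil{q_c}+1$ on $N(c)$. A voter $i\in S\setminus N(c)$ has $u_i(W)+1\le\ceil{q(S)}$, so $u_i(W)<q(S)$. Both sides are multiples of $1/n$, so $u_i(W)\le q(S)-1/n$, which is (ii). If some $i$ lies in $S\cap N(c)$, then $\ceil{q_c}<u_i(W)\le\ceil{q(S)}$, which gives (iii). Every committee has $0\le\Phi_\delta\le n(2n+H_k)$, so Lemma~\ref{lem:gain} yields the first bound.

For a JNQ violation $(c,d,S)$, take $\delta=1/2$. Condition (i) holds by definition. For $i\in S\setminus N(c)$, the number $q(S)-u_i(W)-1/2$ is a positive multiple of $1/(2n)$, which gives (ii). If some $i$ lies in $S\cap N(c)$, then $q_c<u_i(W)<q(S)$, which gives (iii). Every committee has $0\le\Phi_{1/2}\le2nH_k$, and the second bound follows.
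\end{proof}

\begin{corollary}
An exhaustive committee satisfying JNQ can be computed in time polynomial in $n$ and $m$.
\end{corollary}
\begin{proof}
Start from any exhaustive committee and perform JNQ swaps until none is left. As observed by \citet{BLMNP26}, a violation can be found in polynomial time: once $c$, $d$, and the size $|S|$ are fixed, it remains to check the condition on $N(c)$ and to count the supporters of $d$ who satisfy the inequality required of the members of $S$.
\end{proof}

\section{Conclusion and Research Directions}

We showed that a committee can fill every seat and still respect both JUQ and EJR+, up to ties at integer quotas, and that such a committee can be found efficiently. Under the Droop quota there are no exceptions. Thiele rules cannot provide this guarantee even when their weights depend on the instance. We also showed that the swap dynamics of JUQ and JNQ converge in polynomially many steps.

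The most immediate open question is whether the remaining ties can be removed. By Corollary~\ref{cor:generic}, a counterexample would need a candidate whose quota is exactly an integer between $2$ and $k-1$. Our interpolation relies on a gap of one seat between the satisfaction at which a candidate may be deleted and the satisfaction at which it must be, and integer quotas leave no such gap. The same obstacle arises when quotas are rounded to the nearest integer, and the compatibility of JNQ with JUQ or with EJR+ for exhaustive committees also remains open. Finally, Lemma~\ref{lem:interpolation} uses little about approval ballots: it only needs that two sets differing in one candidate always share a permitted decision. It may therefore help to control committee sizes in other models, such as voting with ranked ballots.

\end{document}
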